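\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\res}{{\upharpoonright}}
\newcommand{\eop}{$\quad\spadesuit$}
\newenvironment{proof}{{\bf Proof.}}{\eop\medskip}

\begin{document}

\title{A hereditarily normal homogeneous compactum of uncountable tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a ccc forcing which adds a separable, hereditarily normal, homogeneous compact space of uncountable tightness. Together with theorems of Juh\'asz, Nyikos and Szentmikl\'ossy and of de la Vega, this shows that $ZFC$ does not decide whether every hereditarily normal homogeneous compactum is first countable, nor whether every such space is countably tight.
\end{abstract}

\section{Introduction}

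A {\it compactum} is a compact Hausdorff space. It is $T_5$ if all its subspaces are normal, and {\it homogeneous} if its autohomeomorphisms act transitively. It is {\it countably tight} if the closure of any set is the union of the closures of its countable subsets. Under $\diamondsuit$, Fedorchuk \cite{fed} built a hereditarily separable $T_5$ compactum with no point of countable character. De la Vega \cite{dlv1} showed how to control the autohomeomorphisms in constructions of this kind, and obtained homogeneity properties for clopen sets. Homogeneity itself is out of reach there for reasons of cardinality: a homogeneous Hausdorff space of countable $\pi$-weight has at most $2^{\aleph_0}$ points \cite{vd}. Under $MA+\neg CH$, van Mill \cite{vm1} did find a homogeneous compactum of countable $\pi$-weight and uncountable character, but it contains an uncountable product of circles and so is not $T_5$.

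Hereditary normality is known to be a severe restriction on homogeneous compacta in some models of set theory. Working on a question from \cite{vm2}, Juh\'asz, Nyikos and Szentmikl\'ossy \cite{jns} proved that after adding $\aleph_2$ Cohen reals every homogeneous $T_5$ compactum is countably tight. They conjectured that consistently every such space is first countable, and de la Vega \cite{dlv2} confirmed this. These results left open whether either conclusion is a theorem of $ZFC$. We prove that neither is. Over any model, a ccc forcing adds a zero-dimensional homogeneous $T_5$ compactum of countable $\pi$-weight which has tightness and character $\aleph_1$ at every point (Theorem \ref{main}).

The points of our space are the $\omega_1$-sequences of elements of the Cantor set. A finite support iteration does three things: it glues the set of extensions of each countable sequence generically to the rest of the space, it adds homeomorphisms taking a fixed point to each other point, and it separates pairs of separated sets. Several ingredients have precedents. Koszmider \cite{kos} built compacta from trees of generic splittings along an iteration. Splitting all points of an orbit in the same way, so that homeomorphisms lift, is the method of Kunen \cite{kun} and de la Vega \cite{dlv1}. Separable $T_5$ compacta of uncountable tightness, which are not homogeneous, were obtained by forcing in work on $\gamma\mathbb N$-spaces \cite{nyi,nsv}. The main new ingredient is a preservation theorem which shows that the three tasks can be carried out together by ccc forcing.

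Section \ref{terms} describes the local models for the space. In Section \ref{lifting} we assemble them and show how to lift isomorphisms to autohomeomorphisms. The iteration is defined in Section \ref{construction} and the preservation theorem is proved in Section \ref{preserving}. The results announced above are deduced in Section \ref{apps}.

\section{Terminology and Model Spaces}\label{terms}

Throughout, $C$ is the Cantor set.

\begin{lemma}\label{group}
There is a countable group $G$ acting freely on $C$ such that, for every non-empty open $U\subseteq C$, there are a finite clopen partition $\{C_i\}$ of $C$ and $g_i\in G$ for which the $g_iC_i$ are pairwise disjoint subsets of $U$.
\end{lemma}

\begin{proof}
Let $G$ be the free group on two generators, acting diagonally on the product of its boundary and its profinite completion. This product is a Cantor set, and the action is free on the second factor. We may assume $U=B\times H$, with $H$ a coset of an open normal subgroup. Partition the product into finitely many sets $B_i\times H_i$, where $B_i$ is a proper clopen subset of the boundary and $H_i$ is a coset of the same subgroup. Fix disjoint non-empty open sets $B_i'\subseteq B$. Given $i$, take $g\in G$ with $gH_i=H$, and $h\in G$ with attracting fixed point in $B_i'$ and repelling fixed point outside $gB_i$. Some power $h^n$ fixes $H$ and maps $gB_i$ into $B_i'$. Let $g_i=h^ng$.
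\end{proof}

Fix such a $G$, noting that all its orbits are dense, and fix $d\in C$. We define zero-dimensional metrizable compacta $N_\alpha$ for $\alpha<\omega_1$ by recursion. Let $Z_\alpha$ be the topological sum of $\aleph_0$ copies of each $N_\beta$ with $\beta<\alpha$, indexed so that $Z_\beta\subseteq Z_\alpha$. With $G$ discrete, put
$$
D_\alpha=G\times Z_\alpha,\qquad N_\alpha=D_\alpha\cup C .
$$
We call $C$ the {\it top} of $N_\alpha$. Define $r:N_\alpha\to C$ by $r(c)=c$ and $r(g,z)=gd$. The set $D_\alpha$ is open in $N_\alpha$, and the basic neighborhoods of top points are the sets $r^{-1}(U)\setminus K$ with $U\subseteq C$ clopen and $K\subseteq D_\alpha$ compact open. The action of $G$ extends to $N_\alpha$ by $g(h,z)=(gh,z)$. For $\alpha>0$, the set $r^{-1}(gd)$ is the one-point compactification of $\{g\}\times Z_\alpha$. Since $r(K)$ is finite, every neighborhood of a top point contains a {\it cone}, that is, a set $r^{-1}(U)$ with $U$ non-empty and clopen.

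Each $y\in N_\alpha$ lies in the top of exactly one of the nested copies of spaces $N_\beta$, $\beta\le\alpha$, from which $N_\alpha$ is built. We call this $\beta$ the {\it level} of $y$, and write $j_y:N_\beta\to N_\alpha$ for the embedding onto that copy. Every neighborhood of $y$ has infinitely many points of each level $\le\beta$, and some neighborhood has no point of higher level.

\begin{definition}
A homeomorphism $f$ between open subsets of spaces $N_\alpha$ is {\it standard} if it preserves levels and near each $y$ it agrees with $j_{f(y)}\circ g\circ j_y^{-1}$ for some $g\in G$. A {\it standard space} is a Hausdorff space with an atlas of homeomorphisms onto open subsets of spaces $N_\alpha$, whose transition maps are standard. An {\it isomorphism} of standard spaces is a homeomorphism which is standard in the charts. A {\it piece} from $Y$ to $Y'$ is an isomorphism from a compact open subset of $Y$ onto one of $Y'$.
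\end{definition}

Standard maps are closed under composition and inversion, and include the maps $j_y$ and the action of each $g\in G$. Points of a standard space have well defined levels. Between two second countable standard spaces there are only countably many pieces.

\begin{definition}
A standard space is $\alpha$-{\it full} if all its levels are less than $\alpha$ and the complement of each compact set has points of every level less than $\alpha$.
\end{definition}

For example, $D_\alpha$ is $\alpha$-full. Also, if a standard space has a point of level $\ge\alpha$, then its points of level $<\alpha$ form an $\alpha$-full open subspace.

\begin{lemma}\label{extend}
i) A compact standard space with all levels $\le\beta$ is isomorphic to an open subset of any standard space having a point of level $\ge\beta$.

ii) A piece between two $\alpha$-full spaces extends to a piece whose domain and range contain any given compact sets. If both spaces are second countable, it extends to an isomorphism between them.
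\end{lemma}

\begin{proof}
In i), the first space is a finite sum of copies of clopen subsets of $N_\beta$. The second contains a copy of a cone of $N_\beta$, and hence any finite number of disjoint ones. By Lemma \ref{group}, $N_\beta$ embeds in each of its cones: apply $g_i$ on $r^{-1}(C_i)$. Part ii) follows from i) by going back and forth.
\end{proof}

Clopen subsets of the $N_\alpha$, and pieces between these spaces, have finite descriptions in the ground model $V$. We identify them with their reinterpretations in forcing extensions, and do the same in other standard spaces by means of charts. An isomorphism is identified with its family of pieces, and so remains an isomorphism in larger models.

\section{Lifting Isomorphisms}\label{lifting}

A {\it node} is an element of $C^{<\omega_1}$. We write $|x|$ for the length of $x\in C^{\le\omega_1}$. Sequences $x,y$ of equal length are {\it equivalent}, $x\sim y$, if both are empty or there is a {\it witness} $(\beta,g)$, meaning that $y(\beta)=gx(\beta)$ and that $x,y$ agree above $\beta$. In that case $(\gamma,1)$ is also a witness whenever $\beta<\gamma<|x|$. By freeness, $\beta$ determines $g$. For a sequence $x$ and a node $t$ put
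$$
Q_x=\{(\mu,c):\mu<|x|,\ c\in C\setminus\{x(\mu)\}\},\qquad \widehat Q_t=Q_t\cup(\{|t|\}\times C).
$$
Thus $Q_x$ lists the ways of branching off $x$.

Let $T$ be a non-empty set of nodes closed under initial segments. A sequence is {\it reachable} if its proper initial segments are in $T$. Suppose that for each $t\in T$ we have a bijection $\psi_t:\widehat Q_t\to N_{|t|}$ with $\psi_t(|t|,c)=c$. For $\beta<|t|$ let
$$
\tau_{t,\beta}=\psi_t\circ\psi_{t\res\beta}^{-1}:N_\beta\setminus\{t(\beta)\}\to D_{|t|}.
$$
We call $T$, with these maps, a {\it system} if the following hold:\\

{\bf C1)} Each $\tau_{t,\beta}$ is an isomorphism onto an open subset of $D_{|t|}$.

{\bf C2)} If $s\in T$, $t$ is reachable and $(\beta,g)$ witnesses $s\sim t$, then $t\in T$ and $\tau_{t,\beta}\circ g=\tau_{s,\beta}$.\\

By induction on length, the hypothesis in C2) that $t$ is reachable can be weakened to $t\res\beta\in T$. It follows that increasing unions of systems are systems, and that a system remains one in forcing extensions.

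Let $x$ be reachable. By C1), the maps $\psi_{x\res\beta}$ restricted to $Q_{x\res(\beta+1)}$ form an atlas on $Q_x$. This makes $Q_x$ an $|x|$-full standard space in which $(\mu,c)$ has level $\mu$. For $t\in T$, the map $\psi_t$ restricts to an isomorphism $Q_t\to D_{|t|}$.

If $x\sim y$ are reachable, each witness $(\beta,g)$ gives an isomorphism
$$
\psi_{y\res\beta}^{-1}\circ g\circ\psi_{x\res\beta}:Q_{x\res(\beta+1)}\to Q_{y\res(\beta+1)}.
$$
These maps extend one another, by C2) for the proper initial segments of $x$ and $y$. Their union is an isomorphism $k_{x,y}:Q_x\to Q_y$, which is the identity on the levels above any witness. We have $k_{y,z}k_{x,y}=k_{x,z}$, and the equations in C2) say exactly that $\psi_tk_{s,t}=\psi_s$ on $Q_s$.

\begin{lemma}\label{adjoin}
Let $t\notin T$ be a reachable node and $\psi:Q_t\to D_{|t|}$ an isomorphism. Let $T'$ be the set of nodes $s$ such that each $s\res\beta$, $\beta\le|s|$, is equivalent to a member of $T\cup\{t\}$. Then $T'$ carries a unique system which extends $T$ and has $\psi_t\supseteq\psi$. Every node of $T'$ is a finite concatenation of segments of nodes of $T\cup\{t\}$ and $G$-translates of their terms.
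\end{lemma}

\begin{proof}
By recursion on the length of $s\in T'$, choose $s^*\sim s$ in $T\cup\{t\}$ and put $\psi_s=\psi_{s^*}k_{s,s^*}$ on $Q_s$. The map $k_{s,s^*}$ depends only on shorter nodes. By C2) for $T$, the node $t$ is equivalent to no node of $T$, and the choice of $s^*$ does not matter. Now C1) is clear and C2) follows from the composition rule for the maps $k$. The last assertion follows by induction on length.
\end{proof}

A {\it leaf} is a reachable sequence which is not in $T$, and a {\it branch} is a leaf of length $\omega_1$. Let $X=X(T)$ be the set of leaves. For reachable $x$, let $[x]$ be the set of leaves extending $x$. Define a surjection $\partial_x:X\setminus[x]\to Q_x$ by $\partial_x(y)=(\mu,y(\mu))$, where $\mu$ is the first place at which $x$ and $y$ differ. For $t\in T$ define $\pi_t:X\to N_{|t|}$ by
$$
\pi_t(y)=y(|t|)\ \text{ if } y\in[t],\qquad \pi_t(y)=\psi_t(\partial_t(y))\ \text{ otherwise.}
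$$
We give $X$ the coarsest topology making all $\pi_t$ continuous. For compact open $K\subseteq Q_x$ let $O(x,K)=X\setminus\partial_x^{-1}K$. This set is clopen, since $\partial_x^{-1}K=\pi_{x\res\beta}^{-1}(\psi_{x\res\beta}K)$ whenever $\beta<|x|$ bounds the levels in $K$.

We say that a set {\it splits} $t\in T$ if it meets $[t]$ without containing it. A set $\pi_s^{-1}U$ splits only initial segments of $s$, and $O(x,K)$ splits only proper initial segments of $x$.

\begin{lemma}\label{space}
i) $X$ is a zero-dimensional compactum, and for reachable $x$ the sets $O(x,K)$ form a neighborhood base of $[x]$.

ii) If $t\in T$, each non-empty relatively open subset of $[t]$ contains $[t^\frown c]$ for some $c\in C$. In particular $X$ has countable $\pi$-weight.
\end{lemma}

\begin{proof}
The maps $\pi_t$ separate points. Given an ultrafilter $\mathcal U$ on $X$, we build a leaf $x$ so that $O(x\res\alpha,K)\in\mathcal U$ for all $\alpha$ and $K$. If $t=x\res\alpha$ is in $T$, this requirement implies that the limit of $\pi_t$ along $\mathcal U$ is a top point, and we let $x(\alpha)$ be that point. The requirement persists at successor and limit steps.

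By construction $\pi_s$ tends to $\pi_s(x)$ along $\mathcal U$ when $s\subseteq x$. Any other $s\in T$ first differs from $x$ at some $\mu$, and $\pi_s=\tau_{s,\mu}\pi_{x\res\mu}$ wherever $\pi_{x\res\mu}\ne s(\mu)$. So $\mathcal U$ converges to $x$, and $X$ is compact. The rest of i) holds because $[x]$ is the intersection of the sets $O(x,K)$.

For ii), consider $[t]\cap O(x,K)$ with $x\in[t]$. By fullness there is a point $(|t|,c)\in Q_x\setminus K$, and this $c$ works. Taking $t=\emptyset$ and using compactness, we see that the non-empty sets $\pi_\emptyset^{-1}U$ with $U$ clopen form a $\pi$-base.
\end{proof}

Every clopen subset of $X$ is thus coded by a Boolean combination of finitely many sets $\pi_t^{-1}U$ with $U$ clopen. {\it Inclusions between such combinations are unchanged when the system or the model is enlarged.} Indeed, if $\gamma<\omega_1$ exceeds the lengths of the nodes involved, the formula for $\pi_t$ defines a Borel map on $C^\gamma$. An inclusion holds in $X$ if and only if it holds in $C^\gamma$, and the latter is a $\mathbf\Pi^1_1$ statement.

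\begin{lemma}\label{lift}
If $x,y$ are branches and $f:Q_x\to Q_y$ is an isomorphism, then there is an autohomeomorphism $h$ of $X$ with $h(x)=y$ and $\partial_yh=f\partial_x$.
\end{lemma}

\begin{proof}
Let $h(x)=y$. If $z\ne x$ and $\partial_x(z)=(\mu,c)$, there are $g\in G$ and a compact open neighborhood $K\subseteq Q_{x\res(\mu+1)}$ of $(\mu,c)$ on which $f=\psi_{y\res\mu}^{-1}g\psi_{x\res\mu}$. Let $h(z)$ agree with $y$ below $\mu$, have value $gc$ at $\mu$, and agree with $z$ above $\mu$. By C2), $h(z)$ is a leaf. The same construction for $f^{-1}$ gives the inverse of $h$, so it suffices to check that $h$ is continuous.

Clearly $\partial_yh=f\partial_x$, which gives continuity at $x$. For $z$ as above and $z'\ne z$ in the neighborhood $\partial_x^{-1}K$ of $z$, we have
$$
\partial_{h(z)}(h(z'))=k_{z,h(z)}(\partial_z(z')).
$$
Indeed, both sides equal $\partial_z(z')$ if this point has level $>\mu$. Otherwise $\partial_z(z')=\partial_x(z')\in K$, and both sides equal its image under $f$. Since $k_{z,h(z)}$ is a homeomorphism, Lemma \ref{space} gives continuity at $z$.
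\end{proof}

\section{Main Construction}\label{construction}

Fix a regular cardinal $\kappa$ with $\kappa^{\aleph_1}=\kappa$. We define a finite support iteration $\langle\mathbb P_\xi:\xi\le\kappa\rangle$, with generic filters $\mathbf G_\xi$ and models $V_\xi=V[\mathbf G_\xi]$, together with increasing systems $T_\xi\in V_\xi$. We start with $T_0=\{\emptyset\}$ and take unions at limits. The space $X_\xi=X(T_\xi)$ is computed in $V_\xi$. In all our posets, larger conditions are stronger. Theorem \ref{preserve}, proved by induction along the construction, shows that each $\mathbb P_\xi$ is ccc.

Let $o\in C^{\omega_1}$ be constant with value different from $d$, and let
$$
S=\{(\alpha,d):\alpha<\omega_1\}\subseteq Q_o .
$$
The first $\omega_1$ stages make $o$ a branch and secure the following condition, which will give uncountable tightness:\\

{\bf C3)} For each $\alpha<\omega_1$, the set $S\cap Q_{o\res(\alpha+1)}$ is compact.\\

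Stage $0$ is trivial. At stage $\xi$ with $0<\xi<\omega_1$, let $t=o\res\xi$ and force with the countable poset of pieces from $Q_t$ to $D_\xi$ which send all points of $S$ in their domain into $\{1\}\times Z_\xi$. By Lemma \ref{extend} i), the domain of a condition can be enlarged at will using new values in $\{1\}\times Z_\xi$. The range can be enlarged at will using arguments outside $S$, since $S\cap Q_t$ is closed by C3) below $\xi$ and has only one point of each level. So we get a generic isomorphism $\psi_t:Q_t\to D_\xi$, and Lemma \ref{adjoin} gives $T_{\xi+1}$. Condition C3) holds at $\xi$, because $\psi_t$ maps the set in question onto a closed subset of $r^{-1}(d)$.

At each stage $\xi\ge\omega_1$, a bookkeeping function presents an object of one of the following three kinds. If the object does not satisfy the stated hypothesis, we do nothing. Only the first kind changes the system.\\

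{\bf R1)} {\it A reachable node $t\notin T_\xi$.} We force with the countable poset $\mathbb L(t)$ of all pieces from $Q_t$ to $D_{|t|}$. By Lemma \ref{extend} this adds an isomorphism $\psi_t$, and Lemma \ref{adjoin} gives $T_{\xi+1}$.

{\bf R2)} {\it A branch $b$ which is not settled.} Here a branch is {\it settled} if it is equivalent to $o$ or to a branch treated under R2) at an earlier stage. We force with the poset $\mathbb H(b)$ of all pieces from $Q_o$ to $Q_b$, which by Lemma \ref{extend} adds an isomorphism. Thus $Q_o$ is isomorphic to $Q_x$ for every settled $x$.

{\bf R3)} {\it Two families $\mathcal I_0,\mathcal I_1$, each of at most $\aleph_1$ codes for clopen subsets of $X_\xi$.} Let $Y_i=\bigcup\mathcal I_{1-i}\setminus\bigcup\mathcal I_i$, so that $Y_i\cap\overline{Y_{1-i}}=\emptyset$. We force with the poset $\mathbb S(Y_0,Y_1)$ of pairs $(A_0,A_1)$ of disjoint clopen sets such that, for $i<2$,
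$$
A_i\cap\overline{Y_{1-i}}=\emptyset,\quad\text{and}\quad [t]\cap\overline{Y_i}\ne\emptyset\ \text{ whenever $A_i$ splits }t\in T_\xi .
$$

The second requirement in R3) holds for each $O(x,K)$ with $x\in\overline{Y_i}$, and it is preserved by finite unions. Hence, by compactness, for each $B\in\mathcal I_{1-i}$ the conditions with $B\cap\overline{Y_i}\subseteq A_i$ are dense.

The posets involved have size at most $\kappa$ and the objects above are coded by subsets of $\omega_1$. Given the ccc, the usual enumeration of nice names ensures that every node, every element of $C^{\omega_1}$ and every such pair of families of codes in $V_\kappa$ is presented at cofinally many stages.

\section{Preserving Genericity}\label{preserving}

Let $\omega_1\le\xi\le\kappa$ and suppose that $\mathbb P_\xi$ is ccc. A {\it model at stage} $\xi$ is a set $M=M_0[\mathbf G_\xi]$, where $M_0\in V$ is a countable elementary submodel of a large $H(\chi)$ containing the construction up to $\xi$. We use the standard facts that $M\prec H(\chi)^{V_\xi}$ and that $M\cap V_\zeta=M_0[\mathbf G_\zeta]$ for $\zeta\in M_0\cap\xi$. Given $M$, we write
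$$
\delta=M\cap\omega_1,\qquad w=o\res\delta .
$$

\begin{definition}
An {\it exit} is a node of $T_\xi\setminus M$ whose proper initial segments are in $M$. It is {\it free} if it is not an initial segment of a settled branch belonging to $M$.
\end{definition}

An exit has length at most $\delta$, and it is free if its length is less than $\delta$. No exit is equivalent to a node in $M$. An exit equivalent to $b\res\delta$, where $b\in M$ is a branch, is an initial segment of a branch in $M$ equivalent to $b$.

We also note that {\it a clopen set belongs to $M$ if and only if it splits no exit}. A clopen set in $M$ splits only nodes in $M$. Conversely, each leaf lies in a set $[x]$, where $x$ is an exit or a leaf whose proper initial segments are all in $M$. All the sets $O(x,K)$ then belong to $M$. By compactness, a clopen set splitting no exit is a finite union of such sets.

For $\delta\le\gamma<\omega_1$, let $N_\gamma^-$ be the set of points of level $<\delta$ in $N_\gamma$. Thus $N_\delta^-=D_\delta$. For $v\in T_\xi$ with $|v|\ge\delta$, let $m_v:D_\delta\to N_{|v|}^-$ be the isomorphism $\psi_v\psi_{v\res\delta}^{-1}\res D_\delta$. A {\it move} is a map $m_v$, or its inverse, or an isomorphism $N_\gamma^-\to N_{\gamma'}^-$ from the ground model $V$. A {\it frame} is a map $Q_w\to N_\gamma^-$ obtained by following $\psi_w$ with finitely many moves.

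\begin{definition}
A {\it test} consists of:

a) a finite list of sets $E\subseteq Q_w$, each of the form $\varphi^{-1}U$, where $\varphi:Q_w\to N_\gamma^-$ is a frame and $U$ is clopen in $N_\gamma$;

b) a finite list of pairwise inequivalent free exits $u$, each with an isomorphism $\theta_u:Q_u\to W_u$. Either $W_u=D_{|u|}$ and $\theta_u=\psi_u\res Q_u$, or else $|u|=\delta$, $W_u=Q_w$ and $\theta_u=\varphi_u^{-1}\psi_u$ for a frame $\varphi_u:Q_w\to D_\delta$.
\end{definition}

A {\it position} $\sigma$ for the test consists of a compact open $R\subseteq Q_w$, the list of the sets $E\cap R$, and for each $u$ a pair $(s_u,\lambda_u)$. Here $s_u$ is a proper initial segment of $u$, and $\lambda_u\subseteq\theta_u$ is a piece with levels $\le|s_u|$. Lists are indexed by integers, so every position belongs to $M$. We write $\sigma\ge\sigma_0$ if $R$ and all the $s_u,\lambda_u$ in $\sigma$ contain those in $\sigma_0$.

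A {\it reply} consists of a compact open $L\subseteq Q_o$ and a finite set $\Lambda_u$ for each $u$. At the position $\sigma$, an element of $\Lambda_u$ is {\it legal} if it is a piece from $Q_u$ to $W_u$ extending $\lambda_u$. The reply is {\it met} at $\sigma$ if:\\

{\bf M1)} For each $E$, the set $L\setminus R$ is contained in $E$ or disjoint from $E$.

{\bf M2)} For each $u$, if $\Lambda_u$ has a legal element, then it has a legal element contained in $\theta_u$.\\

We code positions and replies by hereditarily countable sets. A {\it strategy} is a function from $H(\omega_1)$ to replies. When we define one by a rule, it gives the empty reply wherever the rule makes no sense. Note that a reply in $M$ has $L\subseteq Q_w$.

\begin{definition}
$M$ {\it passes} a test if for each position $\sigma_0$ and each strategy $\Phi\in M$ there is a position $\sigma\ge\sigma_0$ at which $\Phi(\sigma)$ is met. $M$ is {\it good} if it passes every test.
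\end{definition}

The next two lemmas show how goodness is used.

\begin{lemma}\label{saturate}
Let $M$ be good, $u$ a free exit, and $F\in M$ a closed subset of $X_\xi$. If every neighborhood of $[u]$ contains at least two points of $F$, then $[u]\subseteq F$.
\end{lemma}

\begin{proof}
Fix $g\in G$ and a compact open $K\subseteq D_{|u|}$. We first show that $\pi_u(F)$ meets $(\{g\}\times Z_{|u|})\setminus K$. Use the test consisting only of $u$ and $\theta_u=\psi_u\res Q_u$, with the following strategy.

Given $(s_u,\lambda_u)$, let $O$ be the complement of $\pi_{s_u}^{-1}(\psi_{s_u}({\rm dom}\,\lambda_u))$. This is a neighborhood of $[u]$. Let $t$ be the longest common initial segment of the leaves in $F\cap O$. Since $t\in M$ and $F$ meets $[u]$, the node $t$ is a proper initial segment of $u$. Let $s$ be the longer of $t$ and $s_u$. Then $\pi_s(F\cap O)$ has at least two points, so we can choose disjoint clopen $U_0,U_1\subseteq N_{|s|}$ which meet it and miss $\psi_s({\rm dom}\,\lambda_u)$. Let $j$ embed $N_{|s|}$ as a summand of $\{g\}\times Z_{|s|+1}$ missing $K\cup{\rm ran}\,\lambda_u$. Reply with $L=\emptyset$ and the two maps
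$$
\lambda_u\cup\bigl(j\psi_s\res\psi_s^{-1}U_i\bigr),\qquad i<2 .
$$

This rule has parameters $F,g,K$ and the system, so the strategy is in $M$. One of the $U_i$ omits the top point $u(|s|)$, and the corresponding map is legal. When the reply is met, one of the two maps is contained in $\psi_u$, and this gives the required point of $\pi_u(F)$.

As $K$ was arbitrary, the closed set $\pi_u(F)$ contains $gd$. As $g$ was arbitrary, it contains the whole top. So $F$ meets every $[u^\frown c]$, and $[u]\subseteq F$ by Lemma \ref{space} ii).
\end{proof}

\begin{lemma}\label{reduce}
Let $M$ be good at stage $\xi$, and suppose that the poset $\mathbb Q$ used at that stage is $\mathbb H(b)$ or $\mathbb S(Y_0,Y_1)$, with $b$ or $Y_0,Y_1$ in $M$. Fix a test; in the first case assume that none of its exits is equivalent to $b\res\delta$. Suppose that functions in $M$ assign to each $\sigma$ and each $p'\in\mathbb Q$ a condition $q(\sigma,p')$ extending $p'$ and a reply $\Phi(\sigma,p')$. Then for each $p\in\mathbb Q$ and each position $\sigma_0$ there are $\sigma\ge\sigma_0$ and $p'\in\mathbb Q\cap M$ such that $q(\sigma,p')$ is compatible with $p$ and $\Phi(\sigma,p')$ is met at $\sigma$.
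\end{lemma}

\begin{proof}
In each case we enlarge the test. From a sufficiently large position for the enlarged test, with restriction $\sigma$, we define $p'$. We then enlarge $\Phi(\sigma,p')$ to a reply which, if met, makes $q=q(\sigma,p')$ compatible with $p$. These definitions will have parameters in $M$, so goodness finishes the proof.\medskip

{\it Case 1: $\mathbb Q=\mathbb H(b)$.} The node $u=b\res\delta$ is a free exit, because $b$ is not settled and is the only branch in $M$ extending $u$. Take $\alpha>\delta$ above all levels in $p$. The piece $\psi_{b\res\alpha}\,p\,\psi_{o\res\alpha}^{-1}$ belongs to $V$, where by Lemma \ref{extend} it extends to an automorphism $e$ of $D_\alpha$. So
$$
f=\psi_{b\res\alpha}^{-1}\,e\,\psi_{o\res\alpha}:Q_{o\res\alpha}\to Q_{b\res\alpha}
$$
is an isomorphism extending $p$. On $Q_w$ it equals $\psi_u^{-1}\varphi_u$ for the frame $\varphi_u=m_{b\res\alpha}^{-1}\,e\,m_{o\res\alpha}\psi_w$. Add $u$ to the test, with $\theta_u=(f\res Q_w)^{-1}$. Let $p'=\lambda_u^{-1}$ and $\Lambda_u=\{q^{-1}\}$. Since $q\in M$, the piece $q^{-1}$ is legal. If the reply is met, then $q\subseteq f$, so $p\cup q$ is a condition.\medskip

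{\it Case 2: $\mathbb Q=\mathbb S(Y_0,Y_1)$.} Let $p=(A_0,A_1)$. Only finitely many exits are split by $A_0$ or $A_1$. Suppose that $A_i$ splits an exit $u$ and $[u]\cap\overline{Y_{1-i}}=\emptyset$. Then $A_{1-i}$ does not split $u$. It does not contain $[u]$ either, as $[u]$ meets $\overline{Y_i}$. So we may strengthen $p$ by adding to $A_i$ a set $O(u,K)$ which misses $A_{1-i}\cup\overline{Y_{1-i}}$. Now $u$ is no longer split, and no new exit is split. Hence we may assume that $[u]$ meets both $\overline{Y_0}$ and $\overline{Y_1}$ for every split exit $u$.

No split exit $u$ is free. To see this, suppose that some $O(u,K)$ contains just one point of $\overline{Y_i}$. That point is in $Y_i\cap M\cap[u]$, so it has a clopen neighborhood in $M$ missing $\overline{Y_{1-i}}$. This neighborhood contains $[u]$, which is impossible. So if $u$ were free, Lemma \ref{saturate} would give $[u]\subseteq\overline{Y_0}\cap\overline{Y_1}$, and both $A_i$ would miss $[u]$.

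The split exits are therefore $b_j\res\delta$ for $j<n$, where the $b_j\in M$ are distinct settled branches. Each $b_j$ is in $\overline{Y_0}\cap\overline{Y_1}$, since its clopen neighborhoods in $M$ contain $[b_j\res\delta]$. Choose $h_j\in M$ as in Lemma \ref{lift} with $h_j(o)=b_j$; then $h_j[w]=[b_j\res\delta]$.

Write the sets $h_j^{-1}A_i$ as Boolean combinations of sets $\pi_v^{-1}U$. For each of the latter with $v\supseteq w$, add $E=Q_w\cap\psi_v^{-1}U$ to the test; its frame is $m_v\psi_w$. The remaining sets $\pi_v^{-1}U$ do not split $w$. Choose a compact open $R_0\subseteq Q_w$ such that each of them contains or misses $O(o,R_0)$, and such that the sets $h_jO(o,R_0)$ are pairwise disjoint. Then for $y\in O(o,R_0)\setminus[w]$, whether $h_j(y)\in A_i$ is a fixed Boolean function of the statements $\partial_o(y)\in E$.

Given a position with $R\supseteq R_0$, put
$$
O_R=\bigcup_{j<n}h_jO(o,R),\qquad p'=(A_0\setminus O_R,\,A_1\setminus O_R).
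$$
This is a condition, because $O_R$ splits only initial segments of the $b_j$. The sets $A_i\setminus O_{R_0}$ split no exit, so they are in $M$. The rest of $p'$ is computed from the $h_j$ and the sets $E\cap R$. Thus $p'$ is given by a function in $M$ of the position.

Let $q=(A_0',A_1')$. Choose $y_{ij}\in Y_i\cap h_jO(o,R)$ for $i<2$ and $j<n$. The compact set $A_0'\cup A_1'\cup\{y_{0j},y_{1j}\}$ omits $b_j$. So we can enlarge the set $L$ of the reply so that, for each $j$, this compact set is contained in $h_j\partial_o^{-1}L$.

Suppose that the reply is met. By M1), each set $B_j=h_j\partial_o^{-1}(L\setminus R)$ is contained in or disjoint from each $A_i$. Since $B_j$ meets both $Y_0$ and $Y_1$, it misses both $A_0$ and $A_1$. Inside $O_R$ the sets $A_i'$ are covered by the $B_j$, and outside $O_R$ we have $A_i\subseteq A_i'$. Hence $(A_0\cup A_0',A_1\cup A_1')$ is a condition.
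\end{proof}

We also need to know how adjoining one node affects the frames.

\begin{lemma}\label{words}
Suppose that $T'$ is obtained from $T$ by adjoining $t$ as in Lemma \ref{adjoin}. For $v\in T'$ with $|v|\ge\delta$, the map $m_v$ is a composition of moves of $T$ and, if $|t|>\delta$, of the maps $m_t^{\pm1}$.
\end{lemma}

\begin{proof}
Use induction on $|v|$. If $|v|=\delta$, then $m_v$ is the identity. Otherwise $v\sim v^*$ for some $v^*\in T\cup\{t\}$, with a witness $(\beta,g)$ such that $\beta\ge\delta$. Then $v^*\res\beta\in T$, and C2) gives $m_v=m_{v^*}\,m_{v^*\res\beta}^{-1}\,g\,m_{v\res\beta}$.
\end{proof}

\begin{theorem}\label{preserve}
For each $\xi\le\kappa$ the poset $\mathbb P_\xi$ is ccc. If $\xi\ge\omega_1$, every model at stage $\xi$ is good.
\end{theorem}

\begin{proof}
We use induction on $\xi$. The ccc is preserved at limits and by countable iterands. One remark will be used several times. If a test belongs to a stage $\zeta\ge\omega_1$, then all legal pieces and all compact open subsets of $Q_o$ are in $V_\zeta$. So a strategy from a later stage may be assumed to have its values in $V_\zeta$, by discarding the other elements of each $\Lambda_u$.\medskip

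{\it From $\xi$ to $\xi+1$ under R2) or R3).} Let $\mathbb Q$ be the iterand and $\mathcal A\in V_\xi$ a maximal antichain in it. Take a model $M$ containing $\mathcal A$ and the parameters of $\mathbb Q$. Apply Lemma \ref{reduce} to the empty test, with $q(\sigma,p')$ extending a member of $\mathcal A$. Every condition is then compatible with a member of $\mathcal A\cap M$, so $\mathcal A$ is countable. Thus $\mathbb Q$ is ccc.

Now let $M'=M_0[\mathbf G_{\xi+1}]$ be a model at stage $\xi+1$ and $M=M_0[\mathbf G_\xi]$. A test for $M'$ is a test for $M$. Under R2) none of its exits is equivalent to $b\res\delta$, since $b$ is now settled. Given a name $\dot\Phi\in M$ for a strategy, choose $q(\sigma,p')$ deciding $\dot\Phi(\sigma)$, and let $\Phi(\sigma,p')$ be the value decided. By Lemma \ref{reduce}, the conditions forcing that $\dot\Phi(\sigma)$ is met at some $\sigma\ge\sigma_0$ are dense. So $M'$ is good.\medskip

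{\it From $\xi$ to $\xi+1$ under R1).} Let $M$ and $M'$ be as above. The adjoined node $t$ is in $M$, so $\gamma=|t|<\delta$. Consider a test for $M'$. By Lemma \ref{words}, its frames are frames at stage $\xi$.

If $u$ is an exit of the test with $|u|\le\gamma$, then $u\not\sim t$, so $u\in T_\xi$; put $u^\circ=u$. If $|u|>\gamma$, let $u^\circ$ be $u$ with its first $\gamma$ terms replaced by those of $o$. Then $u^\circ\sim u$, and $u^\circ\in T_\xi$ by C2) and induction on its initial segments. The nodes $u^\circ$ are pairwise inequivalent free exits for $M$. Replacing each $u$ by $u^\circ$, and keeping the frames, gives a test for $M$ with $\theta_u=\theta_{u^\circ}k_{u,u^\circ}$.

For $|u|>\gamma$, the map $k_{u,u^\circ}$ is $\psi_{o\res\gamma}^{-1}\psi_{u\res\gamma}$ on levels $\le\gamma$ and the identity above them, and $u\res\gamma\in M'$. So functions in $M'$ translate replies, and positions with $|s_u|\ge\gamma$ for these $u$, between the two tests. It therefore suffices to treat the test for $M$, against a name $\dot\Phi\in M$. Any $p\in\mathbb L(t)$ is in $M$. Define a strategy in $M$ by letting $\Phi(\sigma)$ be a value forced for $\dot\Phi(\sigma)$ by some extension of $p$. Goodness of $M$ gives the required extension of $p$.\medskip

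{\it Limit $\xi\ge\omega_1$.} Let $M=M_0[\mathbf G_\xi]$ and $\rho=\sup(M_0\cap\xi)$. By elementarity $M\cap T_\xi\subseteq T_\rho$. Conditions in $M_0$ have support contained in $\rho$, so $\mathbf G_\xi\cap M_0\in V_\rho$. The transitive collapse of $M$ is computed from this set and $M_0$, and the collapsing map fixes hereditarily countable sets. Hence
$$
\Phi\cap M\in V_\rho\quad\text{for every strategy }\Phi\in M. \eqno(*)
$$

Say that a test for $M$ has {\it rank} $\le\eta$ if $w$, its exits and the nodes used in its frames all lie in $T_\eta$. We show by induction on $\eta\le\xi$ that $M$ passes all tests of rank $\le\eta$. The induction starts at $\eta=\rho$ if $\xi>\omega_1$, and at $\eta=\delta+1$ if $\xi=\omega_1$. Its limit steps are trivial, as are the steps which do not change the system.\medskip

a) {\it The start when $\xi>\omega_1$.} A test of rank $\le\rho$ has rank $\le\zeta$ for some $\zeta\in M_0\cap[\omega_1,\xi)$, and it is then a test for $M_0[\mathbf G_\zeta]$. Suppose that $p\in\mathbf G_\xi$ forces over $V_\zeta$ that it fails for $\sigma_0$ and $\dot\Phi\in M_0$. By increasing $\zeta$, assume that the support of $p$ misses $[\zeta,\rho)$. In $M_0[\mathbf G_\zeta]$, choose for each $\sigma$ a condition $q_\sigma\in\mathbb P_\xi/\mathbf G_\zeta$ which forces a value $\Phi'(\sigma)$ for $\dot\Phi(\sigma)$. By goodness at stage $\zeta$, the reply $\Phi'(\sigma)$ is met at some $\sigma\ge\sigma_0$. Since $q_\sigma\in M_0$, its support is contained in $\rho$. So it is compatible with $p$ in the quotient, a contradiction.\medskip

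b) {\it The start when $\xi=\omega_1$.} Here $\rho=\delta$. Every node of $T_{\omega_1}$ is equivalent to an initial segment of $o$, so there are no free exits. No node of $T_{\delta+1}$ is longer than $\delta$. So a test of rank $\le\delta+1$ is a finite list of sets $\psi_w^{-1}U$, where each $U$ is a clopen subset of $D_\delta$ from $V$.

These sets $U$ divide $\{1\}\times Z_\delta$ into finitely many clopen cells. One cell $O$ is $\delta$-full, since otherwise the levels of $\{1\}\times Z_\delta$ outside some compact set would be bounded below $\delta$. A condition $\lambda$ at stage $\delta$ determines a position $\sigma$ with $R={\rm dom}\,\lambda$, and $R$ can be made as large as we wish. By $(*)$ the reply $L=\Phi(\sigma)$ is given by a function in $V_\delta$. Extend $\lambda$ by embedding $L\setminus R$ in $O\setminus{\rm ran}\,\lambda$. This is a condition because $O\subseteq\{1\}\times Z_\delta$, and it forces M1). By genericity of $\psi_w$ over $V_\delta$, the test is passed.\medskip

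It remains to go from $\eta$ to $\eta+1$ when a node $t$ is adjoined at stage $\eta$. By Lemma \ref{adjoin}, a test of rank $\le\eta+1$ is described by objects of $V_\eta$ together with $\psi_t$. Suppose that it fails for $\sigma_0$ and $\Phi$. By $(*)$, some condition $\lambda\subseteq\psi_t$ forces over $V_\eta$ that $\sigma_0$ is a position and that $\Phi(\sigma)$ is met at no $\sigma\ge\sigma_0$. All exits are reachable in $T_\eta$, so by C2) an exit of the test is either in $T_\eta$ or equivalent to $t$.\medskip

c) {\it The case $|t|>\delta$.} All exits of the test are in $T_\eta$. If $\eta<\omega_1$, use C3) to extend $\lambda$ so that its domain contains $S\cap Q_w$. Choose $\beta$ with $\delta\le\beta<|t|$ bounding the levels in $\lambda$. Then $\lambda\psi_{t\res\beta}^{-1}$ is a piece from $N_\beta$ to $N_{|t|}$, and both its domain and its range omit a top point. Their complements in $N_\beta^-$ and $N_{|t|}^-$ are thus $\delta$-full. By Lemma \ref{extend}, there is an isomorphism $e:N_\beta^-\to N_{|t|}^-$ in $V$ which agrees with this piece wherever both are defined.

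Put $m'=e\,m_{t\res\beta}$. For every compact open $K\subseteq D_\delta$,
$$
\lambda_K=\lambda\cup\bigl(e\,\psi_{t\res\beta}\res\psi_{t\res\delta}^{-1}K\bigr)
$$
is a condition, and it forces $m_t\res K=m'\res K$.

Write the frames of the test as in Lemma \ref{words}, and replace $m_t$ by $m'$ throughout. This gives a test of rank $\le\eta$. Whether a given $\sigma$ is a position, and whether a given reply in $M$ is met at it, depend only on the restrictions of the frames to a compact set. So for large enough $K$, the condition $\lambda_K$ forces these questions to have the same answers for both tests. In particular $\sigma_0$ is a position for the new test. By induction, $\Phi(\sigma)$ is met at some $\sigma\ge\sigma_0$ for the new test. Some $\lambda_K$ forces the same for the original test, a contradiction.\medskip

d) {\it The case $|t|\le\delta$.} Now $\eta\ge\omega_1$, and by Lemma \ref{words} the frames can be written using only nodes of $T_\eta$. Since the test fails, it does not have rank $\le\eta$. So one of its exits $u$ is equivalent to $t$, and there is only one such exit. The map $k_{u,t}$ and the frame $\varphi_u$, if there is one, are in $V_\eta$. Composing with them identifies $\mathbb L(t)$ with the poset of all pieces from $Q_u$ to $W_u$, and the generic isomorphism with $\theta_u$.

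So some piece $\lambda_u\subseteq\theta_u$ forces the failure. Enlarge it and choose $s_u$ so that $(s_u,\lambda_u)$ is the $u$-component of a position $\ge\sigma_0$. This pair is in $M$. Delete $u$ from the test. Define $\Phi'\in M$ by inserting the fixed pair into a position, applying $\Phi$, and deleting $\Lambda_u$. By induction, $\Phi'(\sigma')$ is met at some position $\sigma'$ above the rest of $\sigma_0$. Let $\sigma$ be $\sigma'$ with the pair inserted. If the component $\Lambda_u$ of $\Phi(\sigma)$ has a legal element, that element is a condition extending $\lambda_u$, and it forces that $\Phi(\sigma)$ is met. If there is none, $\lambda_u$ itself forces this. Either way we have a contradiction.
\end{proof}

\section{Applications}\label{apps}

\begin{theorem}\label{main}
There is a ccc poset which forces the existence of a zero-dimensional, hereditarily normal, homogeneous compactum of countable $\pi$-weight in which every point has tightness and character $\aleph_1$.
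\end{theorem}

\begin{proof}
The poset $\mathbb P_\kappa$ is ccc by Theorem \ref{preserve}. Work in $V_\kappa$ and let $X=X_\kappa$. By R1) and induction on length, every node belongs to $T_\kappa$, so the underlying set of $X$ is $C^{\omega_1}$. By Lemma \ref{space}, $X$ is a zero-dimensional compactum of countable $\pi$-weight and character at most $\aleph_1$. By R2) every branch is settled, so $X$ is homogeneous by Lemma \ref{lift}.

No compact subset of $Q_o$ contains $S$, so $o$ is in the closure of $\partial_o^{-1}S$. By C3), each countable subset of $\partial_o^{-1}S$ misses some $O(o,K)$. So the tightness at $o$, and hence at every point, is uncountable.

Next we show that the complement of any closed $F\subseteq X$ is a union of at most $\aleph_1$ clopen sets. Take an increasing chain $\langle M_\nu:\nu<\omega_1\rangle$ of models at stage $\kappa$ which contain $F$ and whose union $M^*$ includes $\omega_1$. It suffices to find, for each $x\notin F$, a clopen neighborhood of $x$ in $M^*$ missing $F$. If all proper initial segments of $x$ are in $M^*$, some $O(x,K)$ will do. Otherwise let $u$ be the shortest initial segment of $x$ outside $M^*$. For large $\nu$ it is an exit for $M_\nu$ with $|u|\in M_\nu$. It is then free, and $[u]$ contains no point of $M_\nu$. Since $x\in[u]\setminus F$, Lemma \ref{saturate} gives a set $O(u,K)$ containing at most one point of $F$. Such a point is in $M_\nu$. Hence $F\cap[u]=\emptyset$, and some $O(u,K')\in M^*$ misses $F$.

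Finally, let $H_0,H_1\subseteq X$ be separated sets, that is, $H_i\cap\overline{H_{1-i}}=\emptyset$ for $i<2$. Choose families $\mathcal I_i$ of at most $\aleph_1$ clopen sets with $\bigcup\mathcal I_i=X\setminus\overline{H_i}$. Codes for these families are treated under R3) at some stage $\xi$. Let $U_i$ be the union of the $i$-th coordinates of the conditions in the generic filter added there, interpreted in $X$. The sets $U_0,U_1$ are open and disjoint.

For each $B\in\mathcal I_{1-i}$, some condition $(A_0,A_1)$ in that filter satisfies $B\subseteq A_i\cup\bigcup\mathcal I_i$ in $X_\xi$. By compactness, finitely many members of $\mathcal I_i$ suffice, so the inclusion also holds in $X$. Therefore
$$
H_i\subseteq\bigcup\mathcal I_{1-i}\setminus\bigcup\mathcal I_i\subseteq U_i .
$$
Thus any two separated subsets of $X$ have disjoint neighborhoods, which means that $X$ is hereditarily normal.
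\end{proof}

\begin{theorem}
If $ZFC$ is consistent, then each of the following statements is independent of $ZFC$:

i) Every homogeneous $T_5$ compactum is first countable.

ii) Every homogeneous $T_5$ compactum is countably tight.
\end{theorem}

\begin{proof}
Statement i) implies ii), and it is consistent by \cite{jns} and \cite{dlv2}. Both fail in the model of Theorem \ref{main}.
\end{proof}

Our space has $2^{\aleph_1}$ points and countable $\pi$-weight, so by \cite{vd} a homogeneous space like it can exist only if $2^{\aleph_0}=2^{\aleph_1}$. We do not know whether a homogeneous $T_5$ compactum of uncountable character can exist under Martin's Axiom.

\end{document}
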